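# Segmented Regression in Unrestricted Dimension and the Hardness of Probabilistic Decision Lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fixed design segmented regression when the $k$ unknown rectangles may depend on all $d$ coordinates. Exhaustive least squares converges at rate $\widetilde O(1/n)$. We show that efficient algorithms face different limits, which depend on the noise.

If the noise has a known common variance, a simple algorithm attains error $\sqrt{k/n}$ in time linear in $n$, both up to quasi-polynomial factors in $k$, $d$ and $\log n$. Assuming subexponential hardness of learning parity with noise, the exponent $1/2$ is optimal. Without a common variance, the same assumption rules out every polynomial rate, even for decision lists.

In particular, under this assumption, probabilistic decision lists are not learnable in polynomial time. This settles the case left open by Kearns and Schapire. For statistical query algorithms the lower bound is unconditional.

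## 1 Introduction

In fixed design regression one observes points $x^{(1)},\dots,x^{(n)}\in\mathbb R^d$ and responses
$$y_i=f(x^{(i)})+\varepsilon_i, \tag{1}$$
where the $\varepsilon_i$ are independent, centered and sub-Gaussian. The task is to estimate $f$ in mean squared error (MSE). In *segmented regression*, $f$ is linear on each of $k$ unknown rectangles that partition the space. Regression trees are the main example. For them, exhaustive least squares has error $\widetilde O(kd/n)$.

Known algorithms for this problem need the rectangles to depend on few coordinates. Acharya, Diakonikolas, Li and Schmidt [ADLS16] obtained error $\widetilde O(kd/n+\sqrt{k/n})$ in nearly linear time for one coordinate. Diakonikolas, Li and Voloshinov [DLV20] extended this to a known set of $O(1)$ coordinates. Dynamic programs for optimal trees [BSRM07, CG21] give faster rates, but they take time exponential in $d$ or use a lattice design, which forces $n\ge 2^d$. In high dimension, statistical optimality is known for empirical risk minimization [XGT26], and lower bounds are known for greedy methods such as CART [TKB24].

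The restriction in [DLV20] was made because the general problem contains PAC learning of Boolean decision trees. That problem is now known to be hard under lattice assumptions [Var26]. However, the obstruction is only quasi-polynomial. Boolean trees are learnable in time $d^{O(\log k)}\mathrm{poly}(1/\epsilon)$ [EH89], and Boolean decision lists in polynomial time [Riv87]. This leads to the question we address:

*If factors such as $d^{O(\log k)}$ are allowed, what rate of convergence can be achieved with no restriction on the rectangles or the design?*

The simplest case is an old problem in learning theory. A *probabilistic decision list* is a decision list whose output is the probability of a positive label. Kearns and Schapire [KS94] learned such lists in polynomial time when the probabilities move steadily closer to a fixed value along the list. They left the general case open.

Under the uniform distribution, there are algorithms for probabilistic lists and trees [AM91, CM19, BLT21]. For arbitrary distributions, we know of neither a polynomial-time algorithm nor a superpolynomial lower bound. Hardness results for agnostic learning or Massart noise, such as [DK22], let an adversary choose the noise rate at every point. Here the conditional mean must be exactly a decision list.

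### 1.1 Our Results

Our lower bounds use the subexponential hardness of learning parity with noise (LPN, Assumption 2.4). The main result is the following.

**Theorem 1.1 (Informal, see Theorem 4.3 and Corollary 4.4).** *Assuming LPN, probabilistic decision lists on $\{0,1\}^d$ cannot be learned to squared error $1/d$ in time $\exp(O(\log^{14/13}d))$. This holds for lists of length $\mathrm{polylog}(d)$, a known input distribution, and arbitrary efficiently evaluable hypotheses.*

*In model (1), let $c>0$ be constant and let $Q=d^{\mathrm{polylog}(k)}$. No algorithm running in time $\mathrm{poly}(n,Q)$ achieves MSE $Qn^{-c}$ on decision lists.*

The variance of a binary label depends on its mean. If the noise instead has a common variance, as in [ADLS16, DLV20], the unrestricted problem becomes tractable. The next statement uses the *rank* of a tree, which is $1$ for decision lists and at most $\log_2k$ in general.

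**Theorem 1.2 (Informal, see Theorem 3.3).** *Suppose the noise has a known common variance, and $f$ is a tree of rank $\rho$ with $k$ linear leaves. For every design, there is an algorithm that runs in time $nd^2\,O(\log n)^\rho$ and with high probability achieves*
$$\mathrm{MSE}\le (d\log n)^{O(\rho+1)}\sqrt{k/n}.$$
*For an arbitrary partition into $k$ rectangles, it runs in time $nQ$ and achieves MSE $Q/\sqrt n$, where $Q=(kd\log n)^{O(\log^2k)}$.*

**Theorem 1.3 (Informal, see Theorem 5.1).** *Assuming LPN, no polynomial-time algorithm achieves MSE $(k/n)^{1/2+\epsilon}$ for any constant $\epsilon>0$. This holds even with standard Gaussian noise, rank two, and $d=n^{o(1)}$.*

We make three remarks. First, the theorems determine the optimal exponent of $n$ when factors $d^{\mathrm{polylog}(k)}$ are allowed in both time and error:

| Noise | Unlimited computation | Efficient algorithms |
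|---|---|---|
| Known common variance | $n^{-1}$ | $n^{-1/2}$ |
| Arbitrary bounded noise | $n^{-1}$ | no polynomial rate |

Second, the term $\sqrt{k/n}$ in [ADLS16, DLV20] is avoidable in one dimension by dynamic programming. In high dimension it is the correct computational rate for trees of bounded rank, in both $k$ and $n$.

Third, Theorem 1.1 shows that the running time of [EH89] cannot be extended to stochastic targets under arbitrary distributions. We do not claim that the exponent $14/13$, or the overhead in Theorem 1.2, is optimal.

### 1.2 Our Techniques

The algorithm combines the rank recursion of [EH89] with the variance-corrected residual of [ADLS16, DLV20]. It repeatedly removes slabs from the faces of the current rectangle. A schedule of budgets, similar to the restart schedule of [LSZ93], keeps the number of pieces linear in $k$ at each fixed rank.

For Theorem 1.1 we construct a nonzero real-valued decision list on $w$ uniform bits, grouped into blocks. Every test in the list reads at most two blocks. Nevertheless, its correlation with any bounded function of $t=w^{\Omega(1)}$ blocks is $2^{-\omega(w)}$. There are two steps.

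1. We build a signed measure on short tuples whose $t$-wise marginals nearly vanish. It is an integer weight times a function of the largest entry. The construction is a dual form of Beigel's argument for ODD-MAX-BIT [Bei94]. We overwrite entries instead of appending them, so the tuple length does not grow with the accuracy.
2. A list can compute the function of the largest entry, but not the weight. We therefore realize the weight as the *number of certificates* of the tuple. A certificate can be checked two blocks at a time, so the list can output zero on every invalid one. Any $t$ blocks of a valid certificate reveal at most $t$ entries of the tuple.

The certificates use the evaluation of an arbitrary function on a random curve [BFKR90] and pairwise consistency checks as in [IKOS07].

Finally, we mask each block with a share of an LPN secret and provide a feature for every guess of the share. Tabulating guesses in this way is also used in [Var26]. Applying this last step to a single conjunction gives Theorem 1.3. Related quadratic gaps, for statistical query learning of halfspaces, appear in [DDK+23].

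## 2 Preliminaries and Background

### 2.1 Formal Problem Statement

A *rectangle* is a product of $d$ intervals. Fix a known feature map $\kappa:\mathbb R^d\to\mathbb R^r$. A function $f$ is *$k$-piecewise linear* if $\mathbb R^d$ has a partition into at most $k$ rectangles, on each of which $f$ is a linear function of $\kappa(x)$. Our lower bounds use only constant pieces.

**Problem 2.1.** Let $f$ be $k$-piecewise linear. Given data from (1), where the noise has variance proxy $\sigma^2$, output fitted values $\hat f_i$ that make
$$\mathrm{MSE}(\hat f)=\frac1n\sum_{i=1}^n\big(\hat f_i-f(x^{(i)})\big)^2$$
small.

An algorithm *achieves* a bound if the bound holds with probability at least $9/10$ for every design and every $f$ in the class. It may be given $k$ and $\sigma$. Running times for upper bounds count arithmetic operations.

A *decision list* of length $k$ on $\{0,1\}^d$ consists of $k-1$ pairs (literal, real value) and a default value. It outputs the value of the first satisfied literal, or the default if there is none. If the values lie in $[-1,1]$, the associated *probabilistic decision list* labels $x$ with $y\in\{\pm1\}$ such that $\mathbb E[y\mid x]=f(x)$. This is an instance of (1) with $\sigma=1$.

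To *learn* such a list to squared error $\epsilon$ is to output $h$ with $\mathbb E(h(x)-f(x))^2\le\epsilon$, with probability at least $9/10$, from independent labeled examples.

### 2.2 Hierarchical Structure

Each internal node of a *tree* compares one coordinate with a threshold. Following [EH89], a leaf has rank $0$. A node whose children have ranks $\rho_1,\rho_2$ has rank $\max(\rho_1,\rho_2)$ if these differ, and $\rho_1+1$ otherwise. A tree with $k$ leaves has rank at most $\log_2k$.

For $\rho\ge1$, a tree of rank at most $\rho$ is a list of axis-parallel halfspaces $H_1,H_2,\dots$, ending with $\mathbb R^d$. Each $H_i$ carries a subtree of rank at most $\rho-1$. A point is sent to the subtree of the first $H_i$ containing it.

The next lemma adapts to rectangles an argument of [EH89] for functions with small DNF and CNF formulas.

**Lemma 2.2.** *Every partition of $\mathbb R^d$ into $k\ge2$ rectangles is refined by a tree of rank at most $\rho=\lceil\log_2k\cdot\ln k\rceil$ with at most $(2kd)^\rho$ leaves.*

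*Proof.* Cut each axis at the endpoints of the pieces, giving at most $2k-1$ layers per axis. Let $B$ be a rectangle of this grid that meets $u+1\ge2$ pieces.

Some piece $R$ contains at least a $1/k$ fraction of the corner cells of $B$. Hence $R$ spans $B$ along all but at most $\log_2k$ axes, and along each remaining axis it reaches exactly one end layer. Every other piece meeting $B$ is separated from $R$ along one of these axes, and so misses that end layer. Thus some end layer is missed by at least $u/\log_2k$ of the pieces meeting $B$.

Cut off this layer and repeat on the remainder until it meets only one piece. This gives a list of at most $2kd$ rectangles, in each of which $u$ has been multiplied by at most $1-1/\log_2k$. Recurse on them. After $\rho$ levels we have $u\le(k-1)e^{-\rho/\log_2k}<1$. ∎

### 2.3 Mathematical Preliminaries

For the algorithm, we order the sample along each coordinate and break ties by index. A *sample rectangle* is an intersection of intervals in these $d$ orders. There are at most $n^{2d}$ nonempty sample rectangles.

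For a sample rectangle $R$, write $v_R$ for the restriction of a vector $v$ to $R$. Let $\Pi_R$ be the orthogonal projection onto the linear functions of $\kappa$ on $R$. For a sufficiently large absolute constant $C_0$, put
$$\Lambda=r+d\log(2n)+\log(1/\delta),\qquad \Delta(R)=C_0\sigma^2\big(\sqrt{|R|\Lambda}+\Lambda\big).$$

**Lemma 2.3.** *Suppose $\mathbb E\varepsilon_i^2=V$ for all $i$. With probability at least $1-\delta$, every sample rectangle $R$ satisfies*
$$\big|\|\varepsilon_R\|^2-V|R|\big|\le\Delta(R),\qquad \|\Pi_R\varepsilon_R\|^2\le C_0\sigma^2\Lambda,$$
$$|\langle\varepsilon_R,(I-\Pi_R)f_R\rangle|\le C_0\sigma\sqrt\Lambda\,\|(I-\Pi_R)f_R\|.$$

We now turn to the tools for the lower bounds. An LPN example is a pair $(a,y_0)$ with $a$ uniform in $\mathbb F_2^\ell$ and $y_0\in\{\pm1\}$. In the *planted* case, $\mathbb E[y_0\mid a]=\frac12(-1)^{\langle a,s\rangle}$, where the secret $s$ is uniform and common to all examples. In the *null* case, $y_0$ is an independent fair sign.

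**Assumption 2.4 (LPN).** For every constant $c<1$, no algorithm running in time $2^{O(\ell^c)}$ distinguishes planted from null examples with advantage $1/2$ for infinitely many $\ell$.

The best known running time is $2^{O(\ell/\log\ell)}$ [BKW03]. Assumptions of this kind are used for hardness of learning in [BBTV25].

Let $Z=\mathbb F_2^{w_1}\times\dots\times\mathbb F_2^{w_q}$ and $w=\sum_jw_j$. We call the factors *blocks*. The characters of $Z$ are $\chi_T(z)=(-1)^{\sum_j\langle T_j,z_j\rangle}$, and the *degree* of $T$ is the number of nonzero $T_j$. For $F:Z\to\mathbb R$, let $\widehat F(T)=\mathbb E[F\chi_T]$. Split the Fourier expansion by degree as $F=F^{\le t}+F^{>t}$.

Choose $\beta$ with $2^\beta\ge q$, and let $\ell=\beta(t+1)$. View $s\in\mathbb F_2^\ell$ as a polynomial of degree at most $t$ over $\mathbb F_{2^\beta}$. Its *shares* $s_1,\dots,s_q\in\mathbb F_2^\beta$ are its values at $q$ fixed distinct points. They are linear in $s$, and any $t+1$ of them determine $s$.

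Let $\xi=(A_j,b_j)_{j\le q}$, where $A_j\in\mathbb F_2^{w_j\times\beta}$ and $b_j\in\mathbb F_2^{w_j}$ are independent and uniform. Define
$$z(\xi,s)=(A_js_j+b_j)_{j\le q}.$$
For every $s$, this point is uniform in $Z$.

**Lemma 2.5.** *Let $F$ be given by its table, with $\sum_T|\widehat F(T)|\le1$. In time $2^{O(w)}\mathrm{poly}(\ell)$, one LPN example can be converted into a pair $(\xi,y)$ with $\xi$ uniform and $y\in\{\pm1\}$. In the planted case,*
$$\mathbb E[y\mid\xi]=\tfrac12F^{>t}(z(\xi,s)).$$
*In the null case, $\mathbb E[y\mid\xi]=0$.*

Lemmas 2.3 and 2.5 are proved in Appendix A.

## 3 Greedy Peeling Algorithm

In this section the noise has a known common variance $V$. Let $\mathrm{RSS}(R)=\|(I-\Pi_R)y_R\|^2$. We call $R$ *accepted* if $|R|=1$ or
$$\mathrm{RSS}(R)\le V|R|+\Delta(R).$$
A *direction* is one of the $d$ coordinate orders or its reverse.

**Algorithm 1: $\mathrm{Peel}_\rho(R)$.**

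1. If $\rho=0$, return $\{R\}$ if $R$ is accepted, and its partition into singletons otherwise.
2. Set $B=R$. For rounds $\tau=1,2,\dots$, let $b_\tau$ be the largest power of two dividing $\tau$. In each round, do the following for each of the $2d$ directions, stopping as soon as $B$ is empty.
   - Let $B_p$ be the first $p$ points of $B$ in this direction. Say that $p$ *fits* if $\mathrm{Peel}_{\rho-1}(B_p)$ has at most $b_\tau$ pieces.
   - Try $p=1,2,4,\dots$, capped at $|B|$, until a value fails to fit or $|B|$ fits. After a failure, bisect between the last two values to find $p$ such that $p$ fits and $p+1$ does not.
   - Output the pieces of $\mathrm{Peel}_{\rho-1}(B_p)$, and remove $B_p$ from $B$.

The estimator $\hat f$ is the least squares fit on each piece of $\mathrm{Peel}_\rho([n])$.

The value $p=1$ always fits, so every step removes a point. The bisection does not require fitting to be monotone in $p$. Every piece in the output is an accepted sample rectangle.

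### 3.1 Analysis of Algorithm 1

**Lemma 3.1.** *The estimator is computed in time $O(n(d+r^2))\cdot O(\log n)^\rho$.*

*Proof.* Let $c_\rho$ bound the time per point. Least squares gives $c_0=O(r^2)$. For $\rho\ge1$, sort the points in each coordinate and keep the orders as linked lists. A step that removes $p$ points makes $O(\log n)$ recursive calls, each on at most $2p$ points. Hence $c_\rho\le O(\log n)(c_{\rho-1}+d)$. ∎

**Lemma 3.2.** *Let $A=4d\log_2(2n)$, and assume the event of Lemma 2.3. If $f$ agrees on a sample rectangle $R$ with a tree of rank at most $\rho$ with $k$ linear leaves, then $\mathrm{Peel}_\rho(R)$ has at most $kA^\rho$ pieces.*

*Proof.* If $\rho=0$, then $\mathrm{RSS}(R)\le\|\varepsilon_R\|^2$, so $R$ is accepted.

For $\rho\ge1$, write the tree as a list $H_1,H_2,\dots$ whose subtrees have $k_1,k_2,\dots$ leaves. Suppose $B$ is already disjoint from $H_1,\dots,H_{i-1}$. Consider a round with $b_\tau\ge k_iA^{\rho-1}$, and a direction in which $B\cap H_i$ is a prefix of $B$. By induction, every prefix contained in $H_i$ fits. The chosen $p$ either equals $|B|$ or is such that $p+1$ does not fit. In both cases $B_p\supseteq B\cap H_i$, so $B$ becomes disjoint from $H_i$.

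Such a round occurs among any $2k_iA^{\rho-1}$ consecutive rounds. The total number $T$ of rounds is therefore at most $2kA^{\rho-1}$. Also $T\le n$. The number of pieces is at most
$$2d\sum_{\tau\le T}b_\tau\le2d\sum_{0\le a\le\log_2T}2^a\lfloor T/2^a\rfloor\le2dT\log_2(2n)\le kA^\rho.\qquad∎$$

**Theorem 3.3.** *Let $f$ be a tree of rank at most $\rho$ with $k$ linear leaves, and let $K=k(4d\log_2(2n))^\rho$. With probability at least $1-\delta$, the estimator has at most $K$ pieces and*
$$\mathrm{MSE}(\hat f)=O\left(\sigma^2\frac{K\Lambda}{n}+\sigma^2\sqrt{\frac{K\Lambda}{n}}\right).$$
*For an arbitrary $k$-piecewise linear $f$, the same holds with $\rho=\lceil\log_2k\cdot\ln k\rceil$ and $K=(8kd^2\log_2(2n))^\rho$.*

*Proof.* Assume the event of Lemma 2.3. Let $R$ be an output piece, and put $b=\|(I-\Pi_R)f_R\|$. If $|R|=1$, then $b=0$. Otherwise, expand
$$\mathrm{RSS}(R)=b^2+2\langle\varepsilon_R,(I-\Pi_R)f_R\rangle+\|\varepsilon_R\|^2-\|\Pi_R\varepsilon_R\|^2.$$
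Since $R$ is accepted, $b^2\le2C_0\sigma\sqrt\Lambda\,b+3\Delta(R)$, and so $b^2=O(\Delta(R))$. It follows that
$$\|\hat f_R-f_R\|^2=b^2+\|\Pi_R\varepsilon_R\|^2=O(\Delta(R)).$$
By Lemma 3.2 there are at most $K$ pieces, so $\sum_R\sqrt{|R|}\le\sqrt{Kn}$. Summing over the pieces gives the bound. The last statement follows from Lemma 2.2. ∎

## 4 Hardness of Probabilistic Decision Lists

Throughout this section, $t$ is a large integer and
$$m=8t^2,\qquad L=t^{13},\qquad \Sigma=\{0,1,\dots,2L\},\qquad U=4m|\Sigma|^m.$$
Let $\mathcal V_t$ be the linear span of the functions on $\Sigma^m$ that depend on at most $t$ entries.

### 4.1 A Signed Measure with Small Marginals

**Lemma 4.1.** *There are $\theta:\Sigma\to[-1,1]$ and $W:\Sigma^m\to\{0,1,\dots,U\}$, with $\theta(0)=1$ and $W(0,\dots,0)=1$, such that every $\phi\in\mathcal V_t$ satisfies*
$$\Big|\sum_{c\in\Sigma^m}\theta(\max_a c_a)\,W(c)\,\phi(c)\Big|\le2^{-L}\|\phi\|_\infty.$$
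*They can be computed in time $\mathrm{poly}(|\Sigma|^m)$.*

*Proof.* Let $X_i=\{0,\dots,2i\}^m$ and $\|\phi\|_{(i)}=\max_{X_i}|\phi|$. We construct signed measures $h_0,\dots,h_L$, where $h_i$ is supported on $X_i\setminus X_{i-1}$ for $i\ge1$, such that
$$|\langle h_0+\dots+h_i,\phi\rangle|\le2^{-i}\|\phi\|_{(i)}\quad\text{for all }\phi\in\mathcal V_t. \tag{2}$$
Take $h_0=\delta_{(0,\dots,0)}$, and suppose (2) holds for some $i<L$.

By the Hahn–Banach theorem, there is a signed measure $\nu$ on $X_i$ with $\|\nu\|_1\le2^{-i}$ that agrees with $h_0+\dots+h_i$ on $\mathcal V_t$. Put $\eta=2^{-i}/U$. Round every entry of $\nu$ toward zero to a multiple of $m\eta$, and call the result $\tilde\nu$. Then
$$\|\tilde\nu\|_1\le2^{-i},\qquad \|\nu-\tilde\nu\|_1\le|\Sigma|^m m\eta=2^{-i}/4.$$

For $c\in X_i$, let $e(c)=2i+1$ if $\tilde\nu(c)\ge0$, and $e(c)=2i+2$ otherwise. Let $c^{(a)}$ be $c$ with entry $a$ overwritten by $e(c)$. Define
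$$h_{i+1}=-\frac1m\sum_{c\in X_i}\tilde\nu(c)\sum_{a=1}^m\delta_{c^{(a)}},\qquad \theta(2i+1)=-\eta,\qquad\theta(2i+2)=\eta.$$
All contributions to a given tuple are multiples of $\eta$, and their sign is determined by its largest entry. Also $\|h_{i+1}\|_1\le2^{-i}=U\eta$. So on $X_{i+1}\setminus X_i$ we can write $h_{i+1}(c)=\theta(\max_ac_a)W(c)$ with $W(c)\in\{0,\dots,U\}$.

To verify (2) for $i+1$, fix $\phi\in\mathcal V_t$ and $c\in X_i$. Overwrite each entry of $c$ by $e(c)$ independently with probability $\alpha$, and let $g_c(\alpha)$ be the resulting expectation of $\phi$. Then $g_c$ is a polynomial of degree at most $t$, bounded by $\|\phi\|_{(i+1)}$ on $[0,1]$. Markov's inequality for polynomials gives
$$\Big|\sum_{a=1}^m\big(\phi(c^{(a)})-\phi(c)\big)\Big|=|g_c'(0)|\le2t^2\|\phi\|_{(i+1)}.$$
Therefore
$$|\langle h_0+\dots+h_{i+1},\phi\rangle|=\Big|\langle\nu-\tilde\nu,\phi\rangle-\frac1m\sum_c\tilde\nu(c)g_c'(0)\Big|\le2^{-i}\Big(\frac14+\frac{2t^2}{m}\Big)\|\phi\|_{(i+1)}.$$
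Since $m=8t^2$, this is (2) for $i+1$. The case $i=L$ proves the inequality in the lemma. Each $\nu$ can be found by a rational linear program of size $\mathrm{poly}(|\Sigma|^m)$. ∎

A tuple and its weight take only $O(t^2\log L)$ bits to write down, whereas the error is $2^{-L}$. This leaves room for a polynomial loss in the next step.

### 4.2 Realizing the Weights by Pairwise Constraints

**Lemma 4.2.** *There is a space $Z$ with $q$ blocks and $w$ bits, where $t\le q\le w=\widetilde O(t^{11})$, and a set $\Phi\subseteq Z$ with the following properties.*

1. *$\Phi$ is defined by one constraint on each block and one constraint on each pair of blocks.*
2. *For $a\le m$, block $a$ contains an integer $c_a(z)$, which lies in $\Sigma$ whenever $z\in\Phi$.*
3. *Let $F_0(z)=\theta(\max_ac_a(z))$ on $\Phi$, and $F_0(z)=0$ elsewhere. Then $F_0$ takes the value $1$, and $|\widehat{F_0}(T)|\le2^{-L}$ for every $T$ of degree at most $t$.*

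*The construction takes time $2^{O(w)}$.*

*Proof.* **Counting with curves.** Write each entry of $c$ with $\lambda=\lceil\log_2|\Sigma|\rceil$ bits, and set $W=0$ on strings that do not encode a member of $\Sigma^m$. Let $\omega$ be a nonnegative integer written with $\lceil\log_2U\rceil$ bits. The pair $(c,\omega)$ has $D=O(t^2\log t)$ bits.

Put $N=tD+1$, and let $\mathbb K$ be the smallest field of characteristic two with more than $N$ elements. Fix distinct nonzero $\alpha_1,\dots,\alpha_N\in\mathbb K$. Let $\pi_1,\dots,\pi_N$ be the interpolation coefficients for which $\sum_j\pi_jp(\alpha_j)=p(0)$ whenever $\deg p<N$. Let $P\in\mathbb K[X_1,\dots,X_D]$ be the multilinear polynomial satisfying
$$P(c,\omega)=\mathbf 1[\omega<W(c)]\quad\text{on }\{0,1\}^D.$$

Impose the following equations on $c$ and on vectors $v_1,\dots,v_N\in\mathbb K^D$.

- (E1) There is a polynomial curve $\gamma:\mathbb K\to\mathbb K^D$ of degree at most $t$ with $v_j=\gamma(\alpha_j)$ for all $j$. This amounts to $(N-t-1)D$ linear equations.
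- (E2) The first $m\lambda$ coordinates of $\sum_j\pi_jv_j$ are the bits of $c$.
- (E3) $\sum_j\pi_jH(v_j)=0$ for $H=P-1$, and for $H=X_i^2-X_i$ with $m\lambda<i\le D$.

Under (E1), each $H\circ\gamma$ has degree at most $tD<N$. So (E2) and (E3) say exactly that $\gamma(0)=(c,\omega)$ for a bit string $\omega$ with $\omega<W(c)$. This has two consequences. For each $c$, there are $W(c)|\mathbb K|^{tD}$ solutions $(v_j)$. Moreover, in a uniformly random solution, any $t$ of the $v_j$ are independent and uniform, because this holds for each fixed value of $\gamma(0)$.

**Making the equations local.** Let $q=m+N$ and
$$(o_1,\dots,o_q)=(c_1,\dots,c_m,v_1,\dots,v_N).$$
There are at most $ND$ equations, and each is a sum of terms that involve one $o_j$ apiece. Hence the whole system has the form
$$\sum_{j=1}^qg_j(o_j)=0 \tag{3}$$
for functions $g_j$ with values in the additive group $G=\mathbb K^{ND}$.

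Block $j$ consists of $o_j$ together with an element $e_{jj'}\in G$ for every $j'\ne j$. Define $\Phi$ by the constraints
$$\sum_{j'\ne j}e_{jj'}=g_j(o_j)\quad\text{for each }j,\qquad e_{jj'}=e_{j'j}\quad\text{for each }j<j'.$$
These have the form required in property 1. The number of bits is $w=O(q^2ND\log|\mathbb K|)=\widetilde O(t^{11})$.

The pair constraints make $e$ a labeling of the edges of a complete graph. We use the following fact. On a connected graph in characteristic two, the linear map from edge labelings to vertex sums has as its image the vectors of total sum zero. (Solve along a spanning tree, starting at the leaves.) Thus every solution of (3) extends to the same positive number of points of $\Phi$, and nothing else extends.

It follows that the number of $z\in\Phi$ with $c(z)=c$ is $M\,W(c)$, where $M$ does not depend on $c$. This gives property 2. Taking $c=(0,\dots,0)$ shows that $1\le M\le2^w$ and that $F_0$ takes the value $1$.

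**What $t$ blocks reveal.** Fix a set $J$ of at most $t$ blocks. Let $z$ be uniform among the points of $\Phi$ with a given tuple $c$. We claim that the law of $z_J$ depends only on the entries $c_a$ with $a\in J$.

The vectors $v_j$ held by blocks in $J$ are independent and uniform, as shown above. Now condition on all of $o_1,\dots,o_q$. Take any labeling of the edges touching $J$ that satisfies the constraints at the vertices of $J$. The labels on the edges leaving $J$ then sum to $\sum_{j\in J}g_j(o_j)$. By (3), the sums still required at the other vertices add up to zero.

Those other vertices form a nonempty complete graph. So the labeling has a positive number of extensions, and this number does not depend on the labeling. The edges touching $J$ are therefore uniform subject to the constraints in $J$, which involve only $o_J$. This proves the claim.

**Fourier coefficients.** Let $T$ be supported on $J$. By the claim, the conditional expectation of $\chi_T(z)$ given $c$ equals $\phi(c)$ for some $\phi\in\mathcal V_t$ with $\|\phi\|_\infty\le1$. Lemma 4.1 gives
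$$|\widehat{F_0}(T)|=2^{-w}M\,\Big|\sum_c\theta(\max_ac_a)W(c)\phi(c)\Big|\le2^{-L}.\qquad∎$$

### 4.3 The Reduction

We can now prove the main theorem. A *statistical query* algorithm with tolerance $\tau$ has access only to expectations of functions $\psi(x,y)\in[-1,1]$, each reported with error at most $\tau$.

**Theorem 4.3.** *For infinitely many $d$, there are a distribution $\mathcal D$ on $\{0,1\}^d$, samplable in time $\mathrm{poly}(d)$, and a family of decision lists $f_s:\{0,1\}^d\to[-1,1]$ of length $\mathrm{polylog}(d)$, such that*
$$\Pr_{x\sim\mathcal D}\big[f_s(x)=\tfrac12d^{-1/4}\big]\ge d^{-1/4}\quad\text{for all }s. \tag{4}$$
*Consider distinguishing examples labeled by the probabilistic list $f_s$, for a uniform $s$, from examples labeled by fair signs.*

*(a) Under Assumption 2.4, no algorithm running in time $\exp(O(\log^{14/13}d))$ has advantage $2/3$ for all large $d$ in this sequence.*

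*(b) Unconditionally, for an absolute constant $c>0$, a statistical query algorithm with tolerance $\exp(-c\log^{13/12}d)$ and advantage $2/3$ needs $\exp(\Omega(\log^{13/12}d))$ queries.*

*Proof.* Take $Z$, $\Phi$ and $F_0$ from Lemma 4.2, and put
$$F=2^{-w}F_0,\qquad\beta=w,\qquad\ell=w(t+1),\qquad d=2^{4w}.$$
Since $w=\widetilde O(t^{11})$, we have $w^{13/12}\le\ell\le L$ for large $t$. There are $2^w$ characters, so
$$\sum_T|\widehat F(T)|\le1,\qquad\|F^{\le t}\|_\infty\le2^{-L}. \tag{5}$$

**The distribution.** Draw $\xi$ uniformly. For $u\in\mathbb F_2^\beta$, write $z_j(u)=A_ju+b_j$. The point $x=x(\xi)$ has the following coordinates:

- for each $j$ and $u$, the indicator that $z_j(u)$ violates the constraint on block $j$;
- for each $j<j'$ and $u,u'$, the indicator that $z_j(u)$ and $z_{j'}(u')$ violate their pair constraint;
- for each $a\le m$, $i\in\Sigma$ and $u$, the indicator that the entry $c_a$ in $z_a(u)$ equals $i$.

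There are $\mathrm{poly}(t)\,4^w\le d$ coordinates, and we pad with zeros. Let $\mathcal D$ be the law of $x(\xi)$. It does not depend on $s$.

**The lists.** The list $f_s$ uses only the coordinates in which every guess $u$ equals the corresponding share of $s$. It first tests the violation indicators, each with value $0$. Then, for $i=2L,2L-1,\dots,0$ and each $a\le m$, it tests the indicator of $c_a=i$, with value $2^{-w-1}\theta(i)$. The default value is $0$.

The length of the list is $O(q^2+mL)=\mathrm{polylog}(d)$, and
$$f_s(x(\xi))=\tfrac12F(z(\xi,s)).$$
Since $z(\xi,s)$ is uniform and $F_0$ takes the value $1$, (4) follows.

**Part (a).** Apply Lemma 2.5 to each LPN example and output $(x(\xi),y)$. Null examples receive fair labels. By (5), each planted example is within total variation distance $2^{-L}$ of an example labeled by $f_s$.

An algorithm as in (a) reads at most $2^{O(w^{14/13})}=o(2^L)$ examples. It therefore distinguishes the two cases of LPN with advantage $2/3-o(1)$. The total time is $2^{O(w^{14/13})}\le2^{O(\ell^{168/169})}$, contradicting Assumption 2.4.

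**Part (b).** We follow the parity argument of [BFJ+94]. Averaging a query $\psi$ over the randomness of the reduction gives a function $\psi_0(a)+y_0\psi_1(a)$ of the LPN example, with $|\psi_1|\le1$. By (5), the expectations of $\psi$ under $f_s$ and under fair labels differ by at most
$$\tfrac12|\widehat{\psi_1}(s)|+2^{-L-1}.$$
By Parseval's identity, this exceeds $2^{-\ell/3}$ for at most a $2^{-\ell/3}$ fraction of the secrets. Answer every query with its expectation under fair labels. For an algorithm making $o(2^{\ell/3})$ queries, all these answers are valid at tolerance $2^{-\ell/3}$ with probability $1-o(1)$ over $s$. Its advantage is therefore $o(1)$. ∎

**Corollary 4.4.** *Under Assumption 2.4, the following hold.*

1. *Probabilistic decision lists cannot be learned to squared error $1/d$ in time $\exp(O(\log^{14/13}d))$, counting the time to evaluate the hypothesis. The same is true of finding a classifier whose error is within $1/d$ of the Bayes error.*
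2. *Fix $c\in(0,1]$ and $C\ge1$, and let $Q=d^{(\log k)^C}$. No algorithm running in time $(nQ)^C$ achieves MSE at most $Qn^{-c}$ for all decision lists of length at most $k$ with labels in $\{\pm1\}$.*

*Proof.* Fair labels correspond to the list $f\equiv0$, so any learning guarantee applies to both cases of Theorem 4.3.

For part 1, clip the hypothesis $h$ to $[-1,1]$. Under fair labels, a successful learner has $\mathbb Eh^2\le1/d$. Under $f_s$, (4) and the triangle inequality give $\mathbb Eh^2=\Omega(d^{-3/4})$. Similarly, every classifier has error $1/2$ under fair labels, while the Bayes error under $f_s$ is at most $1/2-d^{-1/2}/4$. In either case, $\mathrm{poly}(d)$ fresh examples yield a distinguisher with advantage $4/5-o(1)$.

For part 2, use $n=\lceil(Qd)^{1/c}\rceil\ge d$ examples as the design. Conditional on the design, the labels follow (1), and the promised MSE is at most $1/d$. By (4), with probability $1-o(1)$,
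$$\frac1n\sum_if_s(x^{(i)})^2\ge d^{-3/4}/8.$$
Thresholding $\frac1n\sum_i\hat f_i^2$ at $2/d$ therefore distinguishes the two cases with advantage $4/5-o(1)$. Since $k=\mathrm{polylog}(d)$, the running time is $d^{\mathrm{poly}(\log\log d)}$. This contradicts Theorem 4.3(a). ∎

Along our hard lists, the label probabilities move steadily *away* from $1/2$. Thus hardness appears as soon as the ordering condition of [KS94] is reversed.

## 5 Optimality of the Square-Root Rate

We now match Theorem 3.3. Real responses in the reduction are sampled to polynomially many bits.

**Theorem 5.1.** *Fix a rational $\alpha\in[0,1)$ and $\epsilon>0$. There is a sequence of parameters with $k=n^{\alpha+o(1)}$ and $d=\exp(O(\log^{2/3}n))$ for which the following holds. Under Assumption 2.4, no algorithm running in time $\mathrm{poly}(n)$ achieves MSE at most $(k/n)^{1/2+\epsilon}$ for all trees of rank at most two with at most $k$ constant leaves, under $N(0,1)$ noise. For $\alpha=0$, this holds for decision lists of length $k=O(\log n)$.*

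*Proof.* Use $w$ blocks of one bit each, and let $F(z)=\mathbf 1[z=0]$. Set
$$t=\lfloor\sqrt w\rfloor,\qquad\beta=\lceil w^{2/3}\rceil,\qquad n_0=\big\lfloor4^w/(w+1)^{t+1}\big\rfloor,\qquad\mu=1/w.$$
Then $\ell\ge w^{7/6}$ and $n_0=2^{2w-o(w)}$. Give the point $x(\xi)$ the coordinates $A_ju+b_j$, for $j\le w$ and $u\in\mathbb F_2^\beta$. For each $s$, the function $F(z(\xi,s))$ is a conjunction of $w$ literals of $x(\xi)$.

**Restoring the low-degree part.** All Fourier coefficients of $F$ equal $2^{-w}$. Hence Lemma 2.5 applies, and
$$\mathbb E(F^{\le t})^2\le4^{-w}(w+1)^t.$$
The $\chi^2$-divergence of a sign with mean $p'$ from a sign with mean $p$ is $(p-p')^2/(1-p^2)$. Take $p=F/2$ and $p'=F^{>t}/2$. The Kullback–Leibler divergence over $n_0$ examples is then at most
$$n_0\,\mathbb E(F^{\le t})^2\le1/(w+1).$$
So, up to total variation distance $o(1)$, we may assume that the planted labels have mean $F/2$. In the null case we interpret $F$ as zero.

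**Making the noise Gaussian.** Keep each label with probability $2/3$, and otherwise replace it by an independent sign with mean $-1/2$. The new sign $y'$ has mean $(2F-1)/6$.

Let $p_\pm$ be the densities of $N(\pm\mu,1)$, and let $\bar p$ be their average. Then $p_\pm(Y)=\bar p(Y)(1\pm\tanh\mu Y)$. Let $\zeta(Y)$ be $6\tanh\mu Y$ clipped to $[-1,1]$. Draw the response from
$$\bar p(Y)\big(1+y'\zeta(Y)\big),$$
which is a density because $\bar p$ is even and $\zeta$ is odd. If $\mathbb Ey'=\pm1/6$, the resulting density equals $p_\pm$ on $|Y|\le w/6$. The total variation error is thus $e^{-\Omega(w^2)}$ per example.

Up to total error $o(1)$, we now have a *group* of $n_0$ observations with independent $N(0,1)$ noise. Its regression function is $\mu(2F-1)$ in the planted case and $-\mu$ in the null case.

**Combining groups.** Let $g=\lceil n_0^{\alpha/(1-\alpha)}\rceil$. Sample $g-1$ further groups directly. Each is independently null or planted with equal probability, and each has its own secret. Insert the challenge group at a uniformly random position, and append the group number as a coordinate.

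The combined instance has $n=gn_0$ and $d=w2^\beta+1$. Its regression function is a list of $g$ lists. It therefore has rank at most two, and at most $k=g(w+1)$ leaves. When $\alpha=0$, it is a single list.

Suppose the challenge is planted with probability $1/2$. Then the groups are independent and identically distributed, so the position of the challenge is independent of the instance and of the estimator's output. Conditional on the estimator's success, its expected sum of squared errors on the challenge group is at most
$$n_0(k/n)^{1/2+\epsilon}=n_02^{-(1+2\epsilon)w+o(w)}=o(\mu^2n_02^{-w}).$$
By Markov's inequality, this error is $o(\mu^2n_02^{-w})$ with probability at least $9/10-o(1)$.

On a null group, $\|f+\mu\|^2=0$. On a planted group, $\|f+\mu\|^2\ge2\mu^2n_02^{-w}$ with probability $1-o(1)$. Thresholding $\|\hat f+\mu\|^2$ on the challenge group at $\mu^2n_02^{-w}$ therefore solves LPN with advantage $4/5-o(1)$. The time is $2^{O(w)}\le2^{O(\ell^{6/7})}$, a contradiction. ∎

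For these parameters, Theorem 3.3 gives error $n^{o(1)}\sqrt{k/n}$ in time $n^{1+o(1)}$, so the two bounds match. When $\alpha=0$, every factor $d^{\mathrm{polylog}(k)}$ is $n^{o(1)}$. Allowing such factors therefore does not improve the exponent $1/2$.

## A Omitted Details from Section 2

### A.1 Proof of Lemma 2.3

Fix $R$ and $u\ge1$. Each of the following standard bounds fails with probability at most $2e^{-u}$ (see [Rig15]).

- Bernstein's inequality for the independent, centered, sub-exponential variables $\varepsilon_i^2-V$ gives $\big|\|\varepsilon_R\|^2-V|R|\big|=O(\sigma^2(\sqrt{|R|u}+u))$.
- The projection of $\varepsilon_R$ onto a fixed subspace of dimension at most $r$ has squared norm $O(\sigma^2(r+u))$.
- The inner product of $\varepsilon_R$ with a fixed vector $v$ is $O(\sigma\sqrt u\,\|v\|)$ in absolute value.

Take $u=\ln(6n^{2d}/\delta)$ and apply a union bound over all sample rectangles. ∎

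### A.2 Proof of Lemma 2.5

Choose a character $T$ of degree greater than $t$ with probability $|\widehat F(T)|$. With the remaining probability, output a uniform $\xi$ and a fair sign.

Given $T$, define a linear map $(A_j)_j\mapsto a_T(A)\in\mathbb F_2^\ell$ by requiring
$$\langle a_T(A),s\rangle=\sum_j\langle A_j^{\top}T_j,s_j\rangle\quad\text{for all }s.$$
When $T_j\ne0$, the vector $A_j^\top T_j$ ranges over all of $\mathbb F_2^\beta$. There are at least $t+1$ such $j$, and their shares determine $s$. Hence the map is onto.

Given the LPN example $(a,y_0)$, sample $(A_j)_j$ uniformly subject to $a_T(A)=a$, and sample the $b_j$ uniformly. Since $a$ is uniform, $\xi$ is uniform and independent of $T$. Output the label
$$y=\mathrm{sign}(\widehat F(T))\,(-1)^{\sum_j\langle T_j,b_j\rangle}\,y_0.$$
In the planted case,
$$\mathbb E[y\mid\xi,T]=\tfrac12\,\mathrm{sign}(\widehat F(T))\,\chi_T(z(\xi,s)).$$
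Averaging over $T$ gives $\frac12F^{>t}(z(\xi,s))$. In the null case, $y$ is an independent fair sign. ∎
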